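\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\IC{{\mathbb C}}
\def\IF{{\mathbb F}}
\def\IR{{\mathbb R}}
\def\bM{{\mathbf M}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cW{{\mathcal W}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\cZ{{\mathcal Z}}
\newcommand{\TT}{{\mathrm t}}

\begin{document}

\title[Parallelism preservers of $\ell_\infty$ sums]
{Linear maps of \texorpdfstring{$\ell_\infty$}{l-infinity} sums and
\texorpdfstring{$C^*$}{C*}-algebras preserving norm parallelism: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vectors $a,b$ are parallel if $\|a+\lambda b\|=\|a\|+\|b\|$ for a unimodular
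scalar $\lambda$. Li, Tsai, Wang and Wong proved that a linear bijection of a
finite dimensional $C^*$-algebra which preserves parallel pairs is a multiple of
an isometry, unless the algebra is $\IC\oplus_\infty\IC$ or $\bM_2(\IC)$.
We give a short proof, which includes their extension to sums of real or complex
rectangular matrix spaces. It rests on one observation: on an $\ell_\infty$ sum of
two nonzero normed spaces, of total dimension at least three, every injective
linear parallelism preserver is a multiple of an isometry.
Their theorems on $C(X)$ and on unitarily invariant operator spaces also follow,
under weaker hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

By Kadison's theorem \cite{Kad51}, the norm of a unital $C^*$-algebra determines
its Jordan structure. Li, Tsai, Wang and Wong \cite{LTWW} recently showed that, for
several classes of algebras, the norm is in turn determined up to scale by the
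cases of equality in the triangle inequality. The purpose of this paper is to give
an elementary reason for this.

Let $a,b$ belong to a normed space over $\IF=\IR$ or $\IC$. They form a
\emph{triangle equality attaining} (TEA) pair if
\[
 \|a+b\|=\|a\|+\|b\|,
\]
and they are \emph{parallel}, written $a\parallel b$, if $(a,\lambda b)$ is a TEA
pair for some $\lambda\in\IF$ of modulus one. Multiples of linear isometries
preserve TEA pairs, and linear maps preserving TEA pairs preserve parallel pairs.

Converse statements were obtained for $\ell_\infty^n$ in \cite{LTWW-lp}, for
rectangular matrices in \cite{LTWW-matrix}, and for the operators from $\ell_1^n$ to
$\ell_1^m$, which form an $\ell_\infty$ sum of copies of $\ell_1^m$, by Mal
\cite{Mal25}. Mal \cite{Mal26} also considered arbitrary target spaces, and determined
the bounded noninjective preservers on $\ell_\infty^n$, $c_0$ and $\ell_\infty$.
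Manna, Mandal, Paul and Sain \cite{MMPS} described how preservers act on the faces
of the unit ball of a finite dimensional real space.

The main theorem of \cite{LTWW} concerns a linear bijection $T$ of a finite
dimensional $C^*$-algebra or, more generally, of a finite $\ell_\infty$ sum of copies
of $\IF$ and spaces $\bM_{m,n}(\IF)$ with $m,n\geq2$. Unless the space is
$\IF\oplus_\infty\IF$ or $\bM_2(\IF)$, the map $T$ preserves parallel pairs, or TEA
pairs, exactly when it is a multiple of an isometry
(Theorems~\ref{thm:Calg} and~\ref{thm:main} below).
The proof in \cite{LTWW} computes the codimension of the span of
$\{B:B\parallel A\}$, and uses it to diagonalize preimages of matrix units
simultaneously, one block after another. It then applies a matrix lemma from
\cite{LTWW-lp} and a rank preserver theorem. The commutative case and the case of
$\bM_{2,n}$ are taken from \cite{LTWW-lp} and \cite{LTWW-matrix}.

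We look only at the norm $x\mapsto\|Tx\|$, and not at where $T$ sends any vector.
The target space then plays no role, so the hypothesis passes to every subspace of
the domain. A computation in dimension three settles all $\ell_\infty$ sums at once,
whatever the summands are (Theorem~\ref{thm:sum}). A single matrix block is covered by
overlapping $\ell_\infty$ sums, and takes one more paragraph
(Proposition~\ref{prop:matrices}). Apart from the Hahn--Banach theorem and the
singular value decomposition, this uses only that a finite dimensional norm is
differentiable on a dense set. The explicit form of $T$ then comes from the classical
description of the isometries, whose proof we include. Nothing from
\cite{LTWW-matrix,LTWW-lp,LTWW} is assumed.

Theorem~\ref{thm:sum} also gives the two infinite dimensional theorems of
\cite{LTWW}. For $C(X)$, preservation in one direction turns out to be enough
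(Theorem~\ref{thm:CX}). For unitarily invariant operator spaces, the continuity,
compactness and finite rank hypotheses can be dropped (Theorem~\ref{thm:BHK}).
The question about general $C^*$-algebras in \cite[Problem 1.1]{LTWW} is not
treated here.

All spaces are over $\IF$, except that $C^*$-algebras are complex. The letter $\cY$
denotes an arbitrary normed space. Linear maps are not assumed to be bounded, nor
isometries to be onto. For an injective linear map $T$ we write
\[
 N(x)=\|Tx\|\qquad\text{and}\qquad \rho(x)=N(x)/\|x\|\quad(x\neq0).
\]
Thus $N$ is a norm, and $T$ is a multiple of an isometry when $\rho$ is constant.

Section~\ref{s:sum} deals with $\ell_\infty$ sums, and Section~\ref{s:matrix} completes
the proof of the main theorem. Section~\ref{s:infinite} contains the infinite
dimensional consequences.

\section{Linear parallelism preservers of
\texorpdfstring{$\ell_\infty$}{l-infinity} sums}\label{s:sum}

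\begin{theorem}\label{thm:sum}
Let $\cE=\cX\oplus_\infty\cZ$, where $\cX,\cZ$ are nonzero normed spaces and
$\dim\cE\geq3$. Every injective linear map $T:\cE\to\cY$ preserving parallel pairs is
a positive multiple of an isometry.
\end{theorem}

A real valued convex function on $\IR^d$ is differentiable on a dense set, and at a
point of differentiability its gradient is its only subgradient
\cite[Theorems 25.5 and 25.1]{Roc}. Call a nonzero vector $a$ of a finite dimensional
normed space \emph{smooth} if the norm is real differentiable at $a$. Smooth vectors
are thus dense, and smooth unit vectors are dense in the unit sphere. A smooth vector
$a$ has exactly one \emph{norming functional}, that is, one linear functional $\varphi$
of norm one with $\varphi(a)=\|a\|$, and
\begin{equation}\label{eq:smooth}
 \|a+x\|=\|a\|+\operatorname{Re}\varphi(x)+o(\|x\|)\qquad(x\to0).
\end{equation}

The next lemma tests parallelism against a smooth vector. This device appears in
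\cite[Lemma 2.3]{Mal25}, and \cite[Theorem 2.17]{MMPS} is a related statement about
faces in real spaces.

\begin{lemma}\label{lem:cone}
Let $N$ be a norm on a finite dimensional space $\cE$. Let $C$ be a subset of a nonzero
subspace $\cW$, with nonempty interior in $\cW$, whose elements are pairwise parallel
for $N$. Then there is a linear functional $g$ such that $|g|\leq N$ on $\cE$ and
$|g|=N$ on $C$.
\end{lemma}

\begin{proof}
Choose $a\in C$ smooth in $(\cW,N)$, with norming functional $g$. Given $x\in C$, take
a unimodular $\lambda$ with $N(a+\lambda x)=N(a)+N(x)$. A functional on $\cW$ which norms
$a+\lambda x$ must norm both $a$ and $\lambda x$. It therefore equals $g$, and
$|g(x)|=N(x)$. Extend $g$ to $\cE$ by the Hahn--Banach theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
By symmetry, let $\dim\cZ\geq2$. It is enough to prove that
$\rho(x)=\rho(z)=\rho(x+z)$ for all nonzero $x\in\cX$ and $z\in\cZ$. Passing to
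subspaces, we can therefore assume that $\cX=\IF e$ with $\|e\|=1$, and that
$\dim\cZ=2$.

\smallskip\noindent\textbf{Step 1.}
The space $\cE$ is the union of the cones
\[
 C=\{\lambda e+y: y\in\cZ,\ \|y\|\leq|\lambda|\}
 \qquad\text{and}\qquad
 C_z=\{\lambda e+\mu z:|\lambda|\leq|\mu|\},
\]
where $z$ runs over the unit vectors of $\cZ$. The norm of $\cE$ is $|\lambda|$ on $C$ and
$|\mu|$ on $C_z$. So any two vectors of the same cone are parallel in $\cE$, and hence
parallel for $N$. Lemma~\ref{lem:cone}, with $\cW=\cE$ and with $\cW=\IF e+\IF z$, gives
linear functionals $g$ and $h_z$ on $\cE$ such that
\[
 |g|,|h_z|\leq N\ \text{ on }\cE,\qquad |g|=N\ \text{ on }C,\qquad
 |h_z|=N\ \text{ on }C_z.
\]
The plane $\IF e+\IF z$ lies in $C\cup C_z$, so $N=\max\{|g|,|h_z|\}$ there. Since $N$ is
a norm, $g$ and $h_z$ are linearly independent on this plane.

\smallskip\noindent\textbf{Step 2.}
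We show that $g$ vanishes on $\cZ$. Let $z$ be a smooth unit vector of $\cZ$, let
$w\in\cZ$ be a unit vector in the kernel of its norming functional, and write $h=h_z$.
By \eqref{eq:smooth}, $\|z+tw\|=1+o(t)$ as $t\to0$ in $\IF$. Thus, for either of the
vectors $p=z\pm e$, the cone $C$ contains
\[
 z+tw\pm\|z+tw\|\,e=p+tw+o(t).
\]
We have $|h|\leq|g|$ on $C$, and $|h(p)|=|g(p)|=N(p)>0$ because $p\in C\cap C_z$.
Dividing by $N(p)$, we obtain
\[
 \Bigl|1+t\,\frac{h(w)}{h(p)}\Bigr|\leq\Bigl|1+t\,\frac{g(w)}{g(p)}\Bigr|+o(t).
\]
Since $|1+s|=1+\operatorname{Re}s+o(s)$ and $t$ can tend to $0$ from any direction, the
two fractions are equal. In other words, $h(w)g-g(w)h$ vanishes at both $z+e$ and
$z-e$. The independence in Step~1 forces $g(w)=0$.

Repeat this with a smooth unit vector $z'\in\cZ$ such that $\|z'-w\|<1$. Its norming
functional does not vanish at $w$, so we get a zero $w'\in\cZ$ of $g$ independent of
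$w$. Hence $g=0$ on $\cZ$.

\smallskip\noindent\textbf{Step 3.}
By Step 2, $\rho$ equals $\gamma=|g(e)|$ on $C\setminus\{0\}$. For any unit vector
$z\in\cZ$, it follows that
\[
 |h_z(z)+\lambda h_z(e)|=N(z+\lambda e)=\gamma\qquad\text{whenever }|\lambda|=1.
\]
The left side can be independent of $\lambda$ only if $h_z(z)h_z(e)=0$. As
$|h_z(z)|=N(z)>0$, we get $h_z(e)=0$ and $|h_z(z)|=\gamma$. So $\rho=\gamma$ on
$C_z\setminus\{0\}$ as well.
\end{proof}

The restriction on the dimension is necessary; see \cite[Theorem 2.6]{LTWW-lp}. For
instance, $(a,b)\mapsto(2a+b,a+2b)$ preserves parallel pairs of $\IF\oplus_\infty\IF$,
since $|2a+b|^2-|a+2b|^2=3(|a|^2-|b|^2)$.

\section{Linear parallelism preservers of sums of matrix spaces}\label{s:matrix}

The result for $C^*$-algebras reads as follows.

\begin{theorem}[{\cite[Theorem 3.1]{LTWW}}]\label{thm:Calg}
Let $T$ be a linear bijection of a finite dimensional $C^*$-algebra which is neither
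$\IC\oplus_\infty\IC$ nor $\bM_2(\IC)$. Then $T$ preserves parallel pairs if and only if
it preserves TEA pairs, if and only if it is a multiple of an isometry.
\end{theorem}

Such an algebra is a sum of full complex matrix algebras, so this is a special case of
the next theorem. Let
\[
 \bM=\bM_{m_1,n_1}(\IF)\oplus_\infty\cdots\oplus_\infty\bM_{m_k,n_k}(\IF)
 \oplus_\infty\underbrace{\IF\oplus_\infty\cdots\oplus_\infty\IF}_{r}
\]
be nonzero, where $k,r\geq0$, all $m_j,n_j\geq2$, and matrices carry the operator norm.

\begin{theorem}[{\cite[Theorem 3.5]{LTWW}}]\label{thm:main}
Suppose that $\bM$ is neither $\IF\oplus_\infty\IF$ nor $\bM_2(\IF)$. For a linear
bijection $T:\bM\to\bM$, these conditions are equivalent.
\begin{enumerate}[{\rm (a)}]
\item $T$ sends parallel pairs to parallel pairs.
\item $T$ sends TEA pairs to TEA pairs.
\item $T$ is a multiple of an isometry.
\item With $\gamma=\|T\|$, the map $T$ is given by
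\begin{equation}\label{eq:form}
 \bigoplus_{j=1}^kA_j\oplus(a_l)_{l=1}^r\longmapsto
 \gamma\Bigl(\bigoplus_{i=1}^kU_iA_{\sigma(i)}^{\dag_i}V_i
 \oplus(\lambda_la_{\tau(l)})_{l=1}^r\Bigr).
\end{equation}
Here $\sigma,\tau$ are permutations, $U_i,V_i$ are unitary (orthogonal if $\IF=\IR$),
$|\lambda_l|=1$, and each $\dag_i$ is the identity or the transposition, with
$A_{\sigma(i)}^{\dag_i}$ of size $m_i\times n_i$.
\end{enumerate}
\end{theorem}

Clearly (d) $\Rightarrow$ (c) $\Rightarrow$ (b) $\Rightarrow$ (a). The substance of the
theorem is (a) $\Rightarrow$ (c), which holds for any target space.

\begin{proposition}\label{prop:matrices}
Suppose that $\bM$ is neither $\IF\oplus_\infty\IF$ nor $\bM_2(\IF)$. Every injective
linear map $T:\bM\to\cY$ preserving parallel pairs is a positive multiple of an isometry.
\end{proposition}

\begin{proof}
If $\bM$ has two or more summands, this is Theorem~\ref{thm:sum}, and the case
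$\bM=\IF$ is trivial. Transposing if necessary, we are left with $\bM=\bM_{m,n}(\IF)$,
where $2\leq m\leq n$ and $n\geq3$. For unit vectors $u\in\IF^m$ and $v\in\IF^n$, consider
the subspace
\[
 \cW(u,v)=\IF uv^*\oplus_\infty\{B\in\bM:u^*B=0,\ Bv=0\}.
\]
Its dimension is $1+(m-1)(n-1)\geq3$, so $\rho$ is constant on it by
Theorem~\ref{thm:sum}.

Fix $J=[\,I_m\ \ 0\,]\in\bM$, and let $A\in\bM$ be nonzero. By the singular value
decomposition, $A$ lies in some $\cW(u,v)$. Since $JJ^*=I_m$, the matrix $J$ lies in
$\cW(u,J^*u)$. Choose unit vectors $x\perp u$ and $y\perp v,J^*u$, as we can because
$m\geq2$ and $n\geq3$. Then $xy^*$ lies in both subspaces, and
$\rho(A)=\rho(xy^*)=\rho(J)$.
\end{proof}

This proves Theorem~\ref{thm:Calg} and the equivalence of (a), (b) and (c). It also shows
that the two exceptions have the same source: in $\bM_2(\IF)$, each $\cW(u,v)$ is a copy
of $\IF\oplus_\infty\IF$.

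What remains is the description of the isometries of $\bM$. We follow the classical route
through the dual ball and rank one preservers. The method of the next lemma goes back to
Marcus and Moyls \cite{MM}. With Section~\ref{s:infinite} in view, we state it for the space
$\cF(H,K)$ of bounded finite rank operators between arbitrary Hilbert spaces. We write
$uv^*$ for $\langle\,\cdot\,,v\rangle u$, take transposes with respect to fixed orthonormal
bases, and call a rank one operator of norm one an \emph{atom}.

\begin{lemma}\label{lem:atoms}
Let $H,K,H',K'$ be Hilbert spaces of dimension at least two. A linear bijection
$R:\cF(H,K)\to\cF(H',K')$ which maps the atoms onto the atoms has the form $A\mapsto UAV$
or $A\mapsto UA^\TT V$, with $U,V$ unitary.
\end{lemma}

\begin{proof}
The sum $uv^*+xy^*$ has rank two when both pairs $u,x$ and $v,y$ are independent. So the
maximal subspaces consisting of operators of rank at most one are of two types,
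\[
 L_u=\{uy^*:y\in H\}\qquad\text{and}\qquad L^v=\{xv^*:x\in K\}\qquad(u,v\neq0).
\]
Two distinct ones have nonzero intersection exactly when their types differ. Hence $R$
keeps both types or interchanges them. Composing with the transposition if necessary, we
assume that it keeps them.

Take unit vectors with $R(u_0v_0^*)=x_0y_0^*$. Then $R$ maps $L^{v_0}$ onto $L^{y_0}$ and
$L_{u_0}$ onto $L_{x_0}$ isometrically. So there are unitaries $U,V$ with
$R(uv_0^*)=(Uu)y_0^*$ and $R(u_0v^*)=x_0(Vv)^*$ for all $u,v$; in particular $Uu_0=x_0$
and $Vv_0=y_0$. The map $R_0(A)=U^*R(A)V$ fixes all $uv_0^*$ and $u_0v^*$, and keeps the
types. It therefore leaves every $L_u$ and every $L^v$ invariant, and so also every line
$\IF uv^*=L_u\cap L^v$. Thus $R_0$ is a scalar on each $L_u$, and this scalar is $1$
because $uv_0^*$ is fixed. Hence $R(A)=UAV^*$.
\end{proof}

\begin{proof}[Proof of {\rm (c)} $\Rightarrow$ {\rm (d)} in Theorem~\ref{thm:main}]
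We can assume that $T$ is an isometry. Let $R$ be its adjoint for the trace inner product
on $\bM$, and let $\Omega$ be the compact set of atoms of the individual summands. Since
$\|A\|=\max_{E\in\Omega}\operatorname{Re}\langle A,E\rangle$, the sets $R(\Omega)$ and
$\Omega$ have the same convex hull. As $\Omega$ lies on a Euclidean sphere, it is the set
of extreme points of this hull. Hence $R(\Omega)=\Omega$.

Two atoms $uv^*$ and $xy^*$ of the same summand are joined by the chain
$uv^*,xv^*,xy^*$, in which the sum of two neighbors lies in $\IF\Omega$. The sum of two
atoms from different summands never lies in $\IF\Omega$. So $R$ maps each summand into a
summand, and so does $R^{-1}$. Thus $R$ permutes the summands, preserving their dimensions.
By Lemma~\ref{lem:atoms}, $R$ has the form \eqref{eq:form} with $\gamma=1$. The maps of
this form preserve the inner product and form a group, so $T=R^*=R^{-1}$ is one of them.
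\end{proof}

\section{Linear parallelism preservers of \texorpdfstring{$C(X)$}{C(X)} and operator spaces}
\label{s:infinite}

In infinite dimensions we again place each vector in a subspace to which
Theorem~\ref{thm:sum} applies. No approximation is involved, which is why $T$ need not be
assumed continuous. The first result contains \cite[Theorem 2.3]{LTWW}.

\begin{theorem}\label{thm:CX}
Let $X$ be a compact Hausdorff space with at least three points. Every injective linear map
$T:C(X)\to\cY$ preserving parallel pairs is a positive multiple of an isometry. If $T$ maps
onto $C(Y)$, with $Y$ compact Hausdorff, then $Tf=u\cdot(f\circ\sigma)$ for a homeomorphism
$\sigma:Y\to X$ and some $u\in C(Y)$ of constant nonzero modulus.
\end{theorem}

\begin{proof}
The second assertion follows from the first by the Banach--Stone theorem. For the first we
use a variant of the peaked partitions of unity of \cite{MP}.

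Fix disjoint nonempty open sets $O_1,O_2,O_3$, and let $\cE_i$ consist of the continuous
functions vanishing off $O_i$. By Theorem~\ref{thm:sum}, $\rho$ has a constant value
$\gamma$ on $\cE_1\oplus_\infty\cE_2\oplus_\infty\cE_3$.

Let $\|f\|=|f(x_1)|=1$. After renumbering, $x_1\notin O_2\cup O_3$. For $i=2,3$, choose
$x_i\in O_i$ and $\chi_i\in\cE_i$ with $0\leq\chi_i\leq1=\chi_i(x_i)$. Put $a_i=f(x_i)$ and
\[
 f_i=\begin{cases}
 \overline{a_i}\,\chi_if&\text{if }|a_i|=1,\\[2pt]
 \chi_i\max\bigl\{0,\,1-|f-a_i|/(1-|a_i|)\bigr\}&\text{if }|a_i|<1.
 \end{cases}
\]
Then $f_i\in\cE_i$, $f_i(x_i)=1$ and $|f-a_if_i|+|f_i|\leq1$. Indeed, in the first case the
left side equals $|f|$. In the second, wherever $f_i>0$ we have
$|f-a_i|\leq(1-|a_i|)(1-f_i)$, and so
$|f-a_if_i|\leq|f-a_i|+|a_i|(1-f_i)\leq1-f_i$.

With $f_1=f-a_2f_2-a_3f_3$, we get $|f_1|+|f_2|+|f_3|\leq1$ and $|f_i(x_i)|=1$ for
$i=1,2,3$. These three functions therefore span an isometric copy of $\ell_\infty^3$, which
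contains $f$. By Theorem~\ref{thm:sum}, $\rho(f)=\rho(f_2)=\gamma$.
\end{proof}

A subspace $S$ of $B(H,K)$ is \emph{standard} if $\cF(H,K)\subseteq S$, and
\emph{unitarily invariant} if $USV=S$ for all unitaries $U\in B(K)$ and $V\in B(H)$. The
next result contains \cite[Theorem 4.5]{LTWW}.

\begin{theorem}\label{thm:BHK}
Let $H,K$ be Hilbert spaces of dimension at least two, not both of dimension two, and let
$S_1,S_2$ be unitarily invariant standard subspaces of $B(H,K)$. Let $T:S_1\to S_2$ be a
surjective linear map preserving parallel pairs. Suppose that $T$ is injective, or that
$TA\parallel TB$ implies $A\parallel B$. Then $T$ has the form $A\mapsto\gamma UAV$ or
$A\mapsto\gamma UA^\TT V$, with $\gamma>0$ and $U,V$ unitary. The second form requires
$\dim H=\dim K$.
\end{theorem}

\begin{proof}
\textbf{Step 1.}
For $F\in\cF(H,K)$, define a functional on $S_1$ or $S_2$ by
$\omega_F(A)=\operatorname{tr}(F^*A)$. Then
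$\|F\|\leq\|\omega_F\|\leq\operatorname{rank}(F)\|F\|$. If $E=uv^*$ with $u,v$ unit vectors,
and $\varphi$ is a functional of norm at most one, then
\begin{equation}\label{eq:expose}
 \|\varphi-\varphi(E)\,\omega_E\|\leq2\sqrt{1-|\varphi(E)|^2}.
\end{equation}
To see this familiar estimate, let $B$ be a contraction with $Bv=0$ or $B^*u=0$. Then
$\|\alpha E+\beta B\|^2\leq|\alpha|^2+|\beta|^2$ for all scalars $\alpha,\beta$, so
$|\varphi(E)|^2+|\varphi(B)|^2\leq1$. For any contraction $A$, the operator
$A-\omega_E(A)E=A(I-vv^*)+(I-uu^*)Avv^*$ is a sum of two such $B$.

Now $T$ is injective under either hypothesis. Indeed, under the second, $TA=0$ implies that
$A$ is parallel with every atom $E$. By \eqref{eq:expose}, $\omega_E$ is the only norming
functional of $E$, so $|\omega_E(A)|=\|A\|$. Taking $u\perp Av$ gives $A=0$.

\smallskip\noindent\textbf{Step 2.}
Any two finite rank operators lie in a common copy of some $\bM_{m,n}(\IF)$ with
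$m,n\geq2$ and $(m,n)\neq(2,2)$. By Proposition~\ref{prop:matrices}, $\rho$ has a constant
value $\gamma$ on $\cF(H,K)$.

Let $A\in S_1$ have infinite rank. By the spectral theorem, $A^*A$ has a reducing subspace
strictly between $0$ and $(\ker A)^\perp$. Let $P$ be the projection onto it, and $Q$ the
projection onto the closure of the range of $AP$. The operators $AP$ and $A(I-P)$ are
nonzero and have orthogonal ranges. Hence
\[
 A\in QS_1P\oplus_\infty(I-Q)S_1(I-P).
\]
This sum lies in $S_1$, because $I-2P$ and $I-2Q$ are unitary. Each summand contains an
atom, and these two atoms together with $A$ are linearly independent.
Theorem~\ref{thm:sum} gives $\rho(A)=\gamma$. So we can assume that $T$ is an isometry.

\smallskip\noindent\textbf{Step 3.}
Given an atom $E$, choose atoms $E_n$ with $\omega_{E_n}(T^{-1}E)\to1$. By
\eqref{eq:expose}, $\omega_{E_n}\circ T^{-1}\to\omega_E$ in norm, that is,
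$\omega_{E_n}\to\omega_E\circ T$. By the bounds on $\|\omega_F\|$ in Step~1, the $E_n$
converge to an atom $E'$, and $\omega_E\circ T=\omega_{E'}$. The same holds for $T^{-1}$.
Consequently, $\omega_{R(F)}=\omega_F\circ T$ defines a linear bijection $R$ of $\cF(H,K)$
which maps the atoms onto the atoms. By Lemma~\ref{lem:atoms}, $R(F)=UFV$ or
$R(F)=UF^\TT V$. Accordingly, $TA=U^*AV^*$ or $TA=(U^*AV^*)^\TT$ for all $A\in S_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Kad51}
R.~V. Kadison,
\emph{Isometries of operator algebras},
Ann. of Math. (2) \textbf{54} (1951), 325--338.

\bibitem{LTWW-matrix}
C.-K. Li, M.-C. Tsai, Y.-S. Wang, and N.-C. Wong,
\emph{Linear maps on matrices preserving parallel pairs},
Banach J. Math. Anal. \textbf{19} (2025), Art. 51.

\bibitem{LTWW-lp}
C.-K. Li, M.-C. Tsai, Y.-S. Wang, and N.-C. Wong,
\emph{Linear preservers of parallel/TEA vectors in $L_p(\mu)$ spaces},
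J. Math. Anal. Appl. \textbf{553} (2026), no.~2, Art. 129889.

\bibitem{LTWW}
C.-K. Li, M.-C. Tsai, Y.-S. Wang, and N.-C. Wong,
\emph{Linear maps of $C^*$-algebras preserving norm parallelism},
arXiv:2611.06187 (2026).

\bibitem{Mal25}
A.~Mal,
\emph{Linear maps on $\mathcal L(\ell_p^n,\ell_p^m)$, $(p\in\{1,\infty\})$ preserving
parallel pairs},
arXiv:2507.09284 (2025).

\bibitem{Mal26}
A.~Mal,
\emph{Linear maps in $\mathcal L(\ell_p,\mathcal Y)$ preserving parallel and TEA pairs},
arXiv:2606.03281 (2026).

\bibitem{MMPS}
J.~Manna, K.~Mandal, K.~Paul, and D.~Sain,
\emph{A study on preservation of parallel pairs and triangle equality attainment pairs},
arXiv:2507.07774 (2025).

\bibitem{MM}
M.~Marcus and B.~N. Moyls,
\emph{Transformations on tensor product spaces},
Pacific J. Math. \textbf{9} (1959), 1215--1221.

\bibitem{MP}
E.~Michael and A.~Pe{\l}czy\'nski,
\emph{Peaked partition subspaces of $C(X)$},
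Illinois J. Math. \textbf{11} (1967), 555--562.

\bibitem{Roc}
R.~T. Rockafellar,
\emph{Convex Analysis},
Princeton University Press, Princeton, NJ, 1970.

\end{thebibliography}
\end{document}
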